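\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\Fc}{\bar F}

\begin{document}

\title{\textbf{A short proof of the Bonnet--Gusakova concentration inequality for Poisson $U$-statistics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the concentration inequality of Bonnet and Gusakova for Poisson $U$-statistics of order $m\ge1$. The original argument treats three ranges of deviations separately. Here the whole tail, from the Gaussian range to the range with rate $t^{1/m}\log^{1-q}t$, follows from one moment bound and one application of Markov's inequality. Besides the standard formula for the centred moments, the bound needs only a count of maps between two finite sets and the exponential series. The proof removes the non-degeneracy condition on the kernel and the lower bound on the intensity, and it recovers all the explicit constants.
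\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Aim of the article:}
Let $(\bX,\cX,\Lambda)$ be an $s$-finite measure space, let $\gamma>0$, and let $\eta$ be a Poisson process with intensity measure $\gamma\Lambda$. A symmetric function $f\in L^1(\Lambda^m)$ defines the \textit{Poisson $U$-statistic}
\[
F_m=\int f(x_1,\ldots,x_m)\,\eta^{(m)}(\dint x_1,\ldots,\dint x_m)
\]
of \textit{order} $m$ with \textit{kernel} $f$. Here $\eta^{(m)}$ is the $m$-th factorial measure, so that $F_m$ sums $f$ over the ordered $m$-tuples of distinct points of $\eta$. Bonnet and Gusakova \cite[Theorem 1.1]{BG} bounded $\bP(|F_m-\bE F_m|\ge t)$ under a growth condition on the integrals that make up the centred moments of $F_m$. This condition, which involves a parameter $q\in[0,1]$, is recalled as \eqref{A1} in Section \ref{sec:Ustat}. Our aim is to give a much shorter proof of their theorem.

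\paragraph{Background on concentration for Poisson $U$-statistics:}
One line of work starts from the modified logarithmic Sobolev inequality of Wu \cite{Wu}. It was developed by Bachmann and Peccati \cite{BP} and applied to local $U$-statistics by Bachmann and Reitzner \cite{BR}. A second line uses expansions over partitions. In this way Schulte and Th\"ale \cite{ST} estimated cumulants and obtained Bernstein-type inequalities. For large $t$, the exponents in \cite{BR,ST} have order $t^{1/m}$. By estimating centred moments instead, Bonnet and Gusakova \cite{BG} gained the factor $\log^{1-q}t$, and they showed that for $q=0$ the resulting order is optimal.

Later, Adamczak and Kutek \cite{AK} proved multilevel tail estimates in terms of a family of norms of the kernel. Their general estimate involves the supremum norm, which may be infinite under \eqref{A1}, and it has no logarithmic factor. It therefore does not contain the theorem of \cite{BG}, of which we know no proof other than the original one.

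\paragraph{Description of the result:}
We prove the following statement, where $\log_+=\max(\log,0)$.

\begin{theorem}[Main result, simplified version]\label{thm:main}
Suppose that \eqref{A1} holds with parameters $\beta_0,\beta_1,\beta_2$ and $q$. Then there is $c>0$, depending only on $m,\beta_0,\beta_1,\beta_2$, such that for all $\gamma>0$ and $t\ge0$,
\[
\bP(|F_m-\bE F_m|\ge t)\le 2\exp\left(-c\,t^{\frac1m}\min\left(\Big(\frac{t}{\gamma^m}\Big)^{2-\frac1m},\Big(1+\log_+\frac{t}{\gamma^m}\Big)^{1-q}\right)\right).
\]
\end{theorem}

In \cite{BG} this is proved under two further hypotheses: $\gamma$ is bounded from below, and the function $f_1=m\int f(\cdot,x_2,\ldots,x_m)\,\dint\Lambda^{m-1}$ is non-zero in $L^2(\Lambda)$. The theorem also has an extended version there, with explicit constants and one-sided bounds. That version is contained in Theorem \ref{thm:extended} below.

We keep the general plan of \cite{BG}, which is to bound the centred moments through the partition formula and to apply Markov's inequality. The simplification lies in the treatment of the sum over partitions. For $q=1$ its weights count partitions into ordered lists, and such a partition is determined by naming the predecessor of each element. Any other $q$ is reduced to $q=1$, block by block, by the inequality $(1+\log r)^j\le r\,j!$. The logarithm in this inequality is the one that appears in the tail. All parameters can then be chosen by explicit formulas, valid in every range of $t$.

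\paragraph{Structure of the paper:}
Section \ref{sec:Ustat} states the moment formula and the assumption. Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}. In Section \ref{sec:discussion} we derive the extended version and compare constants and proofs with those of \cite{BG}.

\section{Poisson \texorpdfstring{$U$}{U}-statistics}\label{sec:Ustat}

\subsection{Partitions and centred moments}

Let $\Pi_n$ be the set of partitions of $[n]=\{1,\ldots,n\}$, and write $|\sigma|$ for the number of blocks of $\sigma\in\Pi_n$. For $\ell\ge2$ we cut $[m\ell]$ into $\ell$ \textit{rows} of $m$ consecutive integers. Let $\Pi(m;\ell)$ consist of those $\sigma\in\Pi_{m\ell}$ in which no block contains two elements of the same row. A row is \textit{isolated} in $\sigma$ if each of its elements forms a block by itself. We set
\[
\cD_\ell=\{\sigma\in\Pi(m;\ell):\sigma\text{ has no isolated row}\}.
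\]
For $\sigma\in\cD_\ell$ the blocks of size at least two cover at least one element of each row. Hence, as noted in \cite{BG},
\begin{equation}\label{eq:blocks}
m\ell-|\sigma|=\sum_{J\in\sigma}(|J|-1)\ge\frac12\sum_{J\in\sigma,\,|J|\ge2}|J|\ge\frac\ell2 .
\end{equation}

For $\sigma\in\Pi(m;\ell)$, let $(f^{\otimes\ell})_\sigma$ be the function on $\bX^{|\sigma|}$ obtained from $\prod_{i=1}^{\ell}f(x_{(i-1)m+1},\ldots,x_{im})$ by using one common variable for each block of $\sigma$. Put $\Fc=F_m-\bE F_m$. The only fact about Poisson processes that we need is the following identity \cite[Proposition 12.13]{LP}. \textit{If $(f^{\otimes\ell})_\sigma\in L^1(\Lambda^{|\sigma|})$ for every $\sigma\in\Pi(m;\ell)$, then}
\begin{equation}\label{eq:formula}
\bE[\Fc^\ell]=\sum_{\sigma\in\cD_\ell}\gamma^{|\sigma|}\int(f^{\otimes\ell})_\sigma\,\dint\Lambda^{|\sigma|}.
\end{equation}
This identity is also the starting point of \cite{BG}, and it involves no estimate. One expands the powers of $F_m$ according to which points coincide and applies the Mecke equation. Centring then removes the partitions with an isolated row, by inclusion--exclusion.

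\subsection{The assumption}

Let $\beta_0\ge1$, $\beta_1,\beta_2>0$ and $q\in[0,1]$. We assume that $f\in L^1(\Lambda^m)$ and that, for all $\ell\ge2$ and $\sigma\in\cD_\ell$,
\begin{equation}\label{A1}\tag{A1}
(f^{\otimes\ell})_\sigma\in L^1(\Lambda^{|\sigma|})
\qquad\text{and}\qquad
\Big|\int(f^{\otimes\ell})_\sigma\,\dint\Lambda^{|\sigma|}\Big|\le\beta_0\beta_1^{|\sigma|}\beta_2^{\ell}\prod_{J\in\sigma}(|J|!)^q .
\end{equation}
This is assumption (A1) of \cite{BG}. There it is indexed by the subpartitions that remain when the singletons are deleted from the elements of $\cD_\ell$.

Under \eqref{A1}, formula \eqref{eq:formula} applies for every $\ell\ge2$. Indeed, for $\sigma\in\Pi(m;\ell)$ each isolated row contributes a factor $\|f\|_{L^1(\Lambda^m)}$ to the integral of $|(f^{\otimes\ell})_\sigma|$. The remaining rows, if there are any, carry an element of $\cD_j$ for some $j\ge2$.

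From now on we assume \eqref{A1} and write
\[
\lambda=\gamma\beta_1,\qquad b=m\beta_0 .
\]

\section{Concentration via a single bound on the centred moments}\label{sec:proof}

\subsection{Bound on the centred moments}

\begin{lemma}\label{lem:elementary}
\begin{itemize}
\item[(a)] For $n\in\bN$ and $a>0$ we have $\displaystyle\sum_{\sigma\in\Pi_n}a^{|\sigma|}\prod_{J\in\sigma}|J|!\le(a+n)^n$.
\item[(b)] For $j\in\bN$ and $r\ge1$ we have $(1+\log r)^j\le r\,j!$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Proof of (a):} The product $\prod_{J\in\sigma}|J|!$ counts the ways to order every block of $\sigma$ linearly. Given such orders, define $p\colon[n]\to\{0,1,\ldots,n\}$ by letting $p(i)$ be the immediate predecessor of $i$ in its block, with $p(i)=0$ if $i$ comes first. The map $p$ determines the blocks and their orders, and $|p^{-1}(0)|=|\sigma|$. So the sum is at most the sum of $a^{|p^{-1}(0)|}$ over all maps $p$, which equals $(a+n)^n$.

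\textit{Proof of (b):} With $v=\log r\ge0$ we have $\displaystyle\frac{(1+v)^j}{j!}=\sum_{i=0}^j\frac{v^i}{i!\,(j-i)!}\le e^v=r$.
\end{proof}

The moment bound has two free parameters. The Gaussian part of the tail will come from $y$, and the logarithm from $r$.

\begin{proposition}[Centred moment bound]\label{prop:moments}
Let $\ell\ge2$, $y\in(0,1]$ and $r\ge1$, and put $L=(1+\log r)^{1-q}$. Then
\[
\big|\bE[\Fc^\ell]\big|\le\beta_0(\beta_2y)^\ell\Big(\frac{\lambda r}{L}+\frac{m\ell}{y^2L}\Big)^{m\ell}.
\]
\end{proposition}

\begin{proof}
Let $n=m\ell$. Raising Lemma \ref{lem:elementary}(b) to the power $1-q$ and using $r^{1-q}\le r$ gives $(j!)^q\le rL^{-j}j!$. Together with \eqref{eq:blocks}, this shows that every $\sigma\in\cD_\ell$ satisfies
\[
\prod_{J\in\sigma}(|J|!)^q\le r^{|\sigma|}L^{-n}\prod_{J\in\sigma}|J|!
\qquad\text{and}\qquad
1\le y^{\ell+2|\sigma|-2n}.
\]
We insert \eqref{A1} and these two inequalities into \eqref{eq:formula}, extend the sum to all of $\Pi_n$, and apply Lemma \ref{lem:elementary}(a):
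\[
\big|\bE[\Fc^\ell]\big|
\le\frac{\beta_0(\beta_2y)^\ell}{(y^2L)^n}\sum_{\sigma\in\Pi_n}(\lambda ry^2)^{|\sigma|}\prod_{J\in\sigma}|J|!
\le\beta_0(\beta_2y)^\ell\Big(\frac{\lambda ry^2+n}{y^2L}\Big)^{n}.\qedhere
\]
\end{proof}

\subsection{Concentration bound}

For $t\ge0$ we set
\[
\tau=\frac{t}{\beta_2(9\lambda)^m},\qquad
I=I(\gamma,t)=\begin{cases}
\lambda\tau^2,&\tau\le1,\\[2pt]
\lambda\tau^{1/m}\big(1+\tfrac1m\log\tau\big)^{1-q},&\tau\ge1.
\end{cases}
\]

\begin{theorem}[Application of the moment bound]\label{thm:tail}
For all $\gamma>0$ and $t\ge0$,
\[
\bP(|\Fc|\ge t)\le\beta_0\,9^{\,m-I}.
\]
\end{theorem}

\begin{proof}
We may assume that $I\ge m$, since otherwise the right-hand side exceeds $1$. In Proposition \ref{prop:moments} take
\[
y=\min(1,\tau),\qquad r=\max(1,\tau)^{1/m},\qquad \ell=2\lfloor I/m\rfloor .
\]
Then $t=\beta_2y(9\lambda r)^m$ and $I=\lambda ry^2L$. Since $L\ge1$ and $m\ell\le2I$, we get
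\[
\bE[\Fc^\ell]\le\beta_0(\beta_2y)^\ell(3\lambda r)^{m\ell}=\beta_0\,3^{-m\ell}\,t^\ell .
\]
As $\ell$ is even and $m\ell\ge2I-2m$, Markov's inequality gives the claim.
\end{proof}

Theorem \ref{thm:main} differs from this only in the placement of the constants.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\beta_0\le9^{m(\beta_0-1)}$, Theorem \ref{thm:tail} gives
\begin{equation}\label{eq:nine}
\bP(|\Fc|\ge t)\le9^{\,b-I}.
\end{equation}
A probability does not decrease when it is raised to the power $1/(4b)$. As $9^{1/4}\le2$ and $\log9\ge2$, it follows that
\begin{equation}\label{eq:two}
\bP(|\Fc|\ge t)\le2\exp\Big(-\frac{I}{2b}\Big).
\end{equation}
The exponent in Theorem \ref{thm:main} is $-c\gamma\psi(t/\gamma^m)$, where
\[
\psi(z)=\min\big(z^2,\ z^{1/m}(1+\log_+z)^{1-q}\big).
\]
We have
\begin{equation}\label{eq:psi}
I\ge\frac{\lambda}{m}\,\psi(\tau)\qquad\text{and}\qquad\psi(Kz)\ge\min(1,K)^2\,\psi(z)\quad\text{for }K>0,\ z\ge0.
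\end{equation}
The first inequality is immediate from the definitions. The second holds for $K\ge1$ because $\psi$ is increasing, and for $K<1$ because
\[
1+\log_+z\le\big(1+\log_+(Kz)\big)\big(1+\log(1/K)\big)\le\big(1+\log_+(Kz)\big)/K .
\]
Now $\tau=Kt/\gamma^m$ with $K=\beta_2^{-1}(9\beta_1)^{-m}$. Hence \eqref{eq:two} and \eqref{eq:psi} prove the theorem with $c=\beta_1\min(1,K)^2/(2mb)$.
\end{proof}

\section{Summary and discussion of the results}\label{sec:discussion}

The extended theorem in \cite[Section 5]{BG} consists of four explicit bounds and a statement on one-sided tails. We now read these off from Section \ref{sec:proof}. Put
\[
z=\frac{t}{\beta_2\lambda^m}=9^m\tau,\qquad Z=(256\,b)^m .
\]
The threshold $Z$ serves only to match the ranges used in \cite{BG}.

\begin{theorem}[Main result, extended version]\label{thm:extended}
Assume \eqref{A1}, and let $\gamma>0$ and $t\ge0$. Then
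\begin{subequations}
\begin{align}
\bP(|\Fc|\ge t)&\le2\exp\Big(-\frac{\lambda z^2}{2bZ^2}\Big)&&\text{if }z\le Z,\label{eq:a}\\
\bP(|\Fc|\ge t)&\le\exp\Big(-\frac{\lambda z^2}{Z^2}\Big)&&\text{if }Z\sqrt{8b/\lambda}\le z\le Z,\label{eq:b}\\
\bP(|\Fc|\ge t)&\le\exp\Big(-\frac{\lambda z^{1/m}}{2e}\log^{1-q}\Big(\frac{z^{1/m}}{e}\Big)\Big)&&\text{if }z\ge Z\text{ and }\lambda\ge1,\label{eq:c}\\
\bP(|\Fc|\ge t)&\le2\exp\Big(-\frac{\lambda\psi(z)}{2mb\,81^m}\Big)&&\text{in all cases.}\label{eq:d}
\end{align}
\end{subequations}
If $\lambda\ge m$, then each of $\bP(\Fc\ge t)$ and $\bP(\Fc\le-t)$ satisfies \eqref{eq:a} and \eqref{eq:d} without the factor $2$ in front of the exponential.
\end{theorem}

\begin{proof}[Proof of \eqref{eq:a} and \eqref{eq:b}]
For $z\le Z$ we have $z/Z\le\min(1,\tau)$, and so $I\ge w:=\lambda z^2/Z^2$. Thus \eqref{eq:a} follows from \eqref{eq:two}. In the range of \eqref{eq:b} we have $w\ge8b$, and \eqref{eq:nine} gives the bound $9^{-7w/8}\le e^{-w}$.
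\end{proof}

\begin{proof}[Proof of \eqref{eq:c}]
Here $r=\tau^{1/m}=z^{1/m}/9\ge28b$, so $I=\lambda r(1+\log r)^{1-q}\ge28b$. Thus \eqref{eq:nine} gives the bound $9^{-27I/28}\le e^{-2I}$. Since $\log(9r/e)\le1.2\,(1+\log r)$, we also have
\[
\frac{\lambda z^{1/m}}{2e}\log^{1-q}\Big(\frac{z^{1/m}}{e}\Big)\le\frac{9\cdot1.2}{2e}\,I\le2I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:d}]
Combine \eqref{eq:two} with \eqref{eq:psi} for $K=9^{-m}$.
\end{proof}

\begin{proof}[Proof of the one-sided bounds]
Let $\lambda\ge m$, $t>0$ and $H=I/b$. It suffices to show that $\bP(\pm\Fc\ge t)\le e^{-H}$, since this can replace \eqref{eq:two} in the proofs above. For $H\ge2$, \eqref{eq:nine} gives the bound $3^{-I}\le e^{-H}$.

For $H\le2$ we use Cantelli's inequality $\bP(\pm\Fc\ge t)\le V/(V+t^2)$, where $V=\bE[\Fc^2]$; see \cite[Exercise 2.3]{BLM}. (It is also the tool used for small $t$ in \cite{BG}.) Proposition \ref{prop:moments} with $\ell=2$, $r=1$ and $y^2=m/\lambda$ gives
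\[
V\le\frac{b\beta_2^2(3\lambda)^{2m}}{\lambda}=\frac{b\,t^2}{9^m\lambda\tau^2}\le\frac{t^2}{9H}.
\]
The last step uses $I\le\lambda\tau^2$, which follows from $1+\frac1m\log\tau\le\tau^{1/m}$. Hence $\bP(\pm\Fc\ge t)\le(1+9H)^{-1}$, and $1+9H\ge e^H$ on $[0,2]$ by convexity.
\end{proof}

\begin{remark}
For $m\ge2$ the one-sided bounds do need a lower bound on the intensity. Take $\Lambda(\bX)=1$ and $f\equiv-1$. Then $\bP(\Fc\ge\gamma^m)=\bP(\eta(\bX)<m)\ge1-\gamma^m$. For any fixed $c>0$, this exceeds $e^{-c\gamma}$ when $\gamma$ is small.
\end{remark}

\subsection{Comparison of the constants}

Let $\kappa=\|f_1\|_{L^2(\Lambda)}^2\beta_2^{-2}\beta_1^{1-2m}$. Applying \eqref{A1} to the element of $\cD_2$ whose only non-singleton block is $\{1,m+1\}$ gives $\kappa\le2^qm^2\beta_0\le2b^2$. The four bounds of \cite{BG} have the same prefactors as \eqref{eq:a}--\eqref{eq:d}. In our notation, their rates and ranges are as follows.
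\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{cll}
Counterpart of & Rate in \cite{BG} & Range in \cite{BG}\\ \hline
\eqref{eq:a} & $\dfrac{\kappa\,\lambda z^2}{2^{m+4}b^3Z^2}$ & $z\le Z\sqrt{8b/\lambda}$,\quad $\lambda\ge8b$\\
\eqref{eq:b} & $\dfrac{\lambda z^2}{16\,bZ^2}$ & $Z\sqrt{8b/\lambda}\le z\le Z$,\quad $\lambda\ge8b$\\
\eqref{eq:c} & $\dfrac{\lambda z^{1/m}}{2^{1+q}e^{1+1/m}m^q}\log^{1-q}\Big(\dfrac{z^{1/m}}{2^qe^{1+1/m}}\Big)$ & $z\ge Z$,\quad $\lambda\ge1$\\
\eqref{eq:d} & $\dfrac{\min(1,\kappa)\,\lambda\psi(z)}{2^{m+4}b^3Z^2}$ & $\lambda\ge8b$
\end{tabular}
\end{center}
In each line the rate is at most the one in Theorem \ref{thm:extended}, and the range is contained in ours. Moreover $\lambda\ge8b$ implies $\lambda\ge m$. Thus Theorem \ref{thm:extended} implies the extended theorem of \cite{BG}, including its one-sided form.

\subsection{Comparison with the original proof}

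In \cite{BG} the sum of $\prod_{J\in\sigma}|J|!$ over the partitions with a given number of blocks is computed by the Fa\`a di Bruno formula. Jensen's and H\"older's inequalities then interpolate between this sum and the Stirling numbers, which are controlled through Ahle's bound on Poisson moments \cite{Ahle}. With an implicitly defined moment order, this covers large $t$. A second moment bound and a second choice of order cover moderate $t$. Small $t$ is handled by Cantelli's inequality and a lower bound on the variance, which is where the condition on $f_1$ enters. Finally the three ranges are joined. For Theorem \ref{thm:main}, Section \ref{sec:proof} replaces all of these steps.

The assumption, the use of \eqref{eq:formula} with Markov's inequality, and the observation \eqref{eq:blocks} are taken from \cite{BG}. Moment expansions with factorial weights were used earlier by Schudy and Sviridenko \cite{SS} for polynomials in independent variables. The two parts of Lemma \ref{lem:elementary} rest on classical facts. Part (a) uses the interpretation of the Lah numbers as counting partitions into lists. Part (b) is a variant of $u^j/j!\le e^u$, and inequalities of this kind also underlie the Poisson moment bounds in \cite{Ahle,OS}. Our contribution is to apply (b) to each block, which reduces every $q$ to $q=1$, and to encode \eqref{eq:blocks} in the weight $y$. After these two steps the crude count (a) suffices for all $t$.

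\end{document}
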